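# The Core of the Onion: Hyperbolic and Extensive Chaos in Dispersed Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dispersed order observed by Kaneko and Konishi in a globally coupled symplectic map with repulsive interaction is constructed rigorously. Its core consists of nested layers around the geodesic flow on the space of closed equilateral polygons. For $N$ particles with momentum spread $\epsilon$, the order parameter there is $O(N\epsilon^4)$. For odd $N$ and moderate coupling, every orbit of the innermost layer stays ordered for $\exp(c/\epsilon)$ steps. For $N=5$ the polygon space turns out to have curvature between $-11/3$ and $-1$, and all these orbits are exponentially unstable at an explicit rate. For every large $N$ we construct ordered orbits that produce entropy at the optimal order $N\epsilon$ per step during $\exp(c/\epsilon)$ steps, with constants independent of $N$.

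## 1 Introduction

A Hamiltonian system with many degrees of freedom can be chaotic and still keep a macroscopic order for a very long time. Konishi and Kaneko [1] found an example in globally coupled symplectic maps, where attracting particles form a cluster. In [2] they found a second kind, *dispersed order*, in which repelling particles spread around the circle far more evenly than random points do. Their simulations show that the dispersed states are chaotic and are arranged like the layers of an onion. The measured lifetime is roughly $\exp(\mathrm{const}/\sqrt{p_{ini}})$, where $p_{ini}$ is the initial spread of momenta. To our knowledge these findings have remained numerical. Here we prove that long-lived chaotic dispersed order exists, identify its mechanism, and determine how order and chaos scale in the inner layers.

We multiply the positions and momenta of [2] by $2\pi$. The map $T$ is then

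$$
v_{n+1}(j)=v_n(j)+\frac{K}{\sqrt{N-1}}\sum_{k=1}^N\sin\big(\theta_n(k)-\theta_n(j)\big),\qquad
\theta_{n+1}(j)=\theta_n(j)+v_{n+1}(j). \tag{1}
$$

The total momentum is conserved and is set to zero. The interaction is repulsive when

$$
\kappa=-KN/\sqrt{N-1}
$$

is positive. We do not take $\kappa$ small. For comparison, the values $N=16$, $K=-0.4$ used in [2] give $\kappa\approx1.65$. Order is measured by

$$
Z_n=\frac1N\Big|\sum_j \mathrm e^{i\theta_n(j)}\Big|^2 .
$$

Random phases give $Z\approx1$, and a state is dispersed if $Z\ll1$.

In §2 we relate dispersed motion to geodesics on a polygon space and define the layers. Their lifetime is estimated in §3 (Theorem 1). In §4 we compute the curvature for five particles and show that the whole core is chaotic (Theorem 2). In §5 five clusters are used to stir a finite fraction of the particles, which gives extensive chaos for all large $N$ (Theorem 3). Related work and the limits of the results are discussed in §6.

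## 2 Repulsive Case; Dispersed Order as a Moving Polygon

**(1) Polygons and geodesics.** We write $\langle a\rangle=N^{-1}\sum_j a(j)$ and $\|a\|=\max_j|a(j)|$, and we multiply $N$-vectors componentwise. Put

$$
\mathbf e=(\cos\theta,\sin\theta),\quad \mathbf t=(-\sin\theta,\cos\theta),\quad
M=\langle\mathbf e\rangle,\quad G=\langle\mathbf t\,\mathbf t^{T}\rangle .
$$

Then $Z=N|M|^2$, and the force in (1) is $-\kappa M\cdot\mathbf t$. The $2\times2$ matrix $G$ has eigenvalues $(1\pm|m|)/2$, where $m=\langle\mathrm e^{2i\theta}\rangle$.

The condition $M=0$ says that the $N$ unit vectors form a closed polygon. With the metric $\langle\mathrm d\theta^2\rangle$, the geodesics of this polygon space obey

$$
\dot\theta=w,\qquad \dot w=-\ell^0\cdot\mathbf t,\qquad \ell^0=-G^{-1}\langle w^2\mathbf e\rangle . \tag{2}
$$

Indeed, the acceleration is normal and $\ddot M=0$. We denote this vector field by $X$. It is defined wherever $G$ is invertible.

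Fix $\kappa,d_0,R>0$ and let

$$
\mathcal D=\{x=(\theta,w)\text{ real}:\ \operatorname{spec}\kappa G(\theta)\subset[d_0,4-d_0],\ \|w\|\le R\}.
$$

On $\mathcal D$ the relation $2\cos\Omega=2-\kappa G$ defines a symmetric matrix $\Omega(\theta)$ with spectrum in a compact part of $(0,\pi)$. Its eigenvalues are the frequencies of the oscillations of $M$. They are allowed to cross.

Let $\mathcal D_r$ be the complex $r$-neighbourhood of $\mathcal D$ in the maximum norm. In §2 and §3, all constants depend only on $\kappa,d_0,R$, and $\epsilon$ is small. Estimates for functions of $x$ hold on some $\mathcal D_r$, where the functions are holomorphic. They can therefore be differentiated by Cauchy's inequality after $r$ is decreased. The symbol $\delta$ stands for $\mathrm e^{-c/\epsilon}$, with $c>0$ allowed to change from line to line.

**(2) Slow and fast variables.** To a state $(\theta,v)$ we attach

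$$
x=(\theta,w)=(\theta,v/\epsilon),\qquad
y=(y_1,y_2)=\kappa\epsilon^{-2}\big(M(\theta),M(\theta-v)\big)\in\mathbb R^4 . \tag{3}
$$

With primes denoting the next time step, (1) gives exactly

$$
\begin{aligned}
w'&=w-\epsilon\,y_1\cdot\mathbf t(\theta),\qquad \theta'=\theta+\epsilon w',\\
y_1'&=2y_1-y_2+\kappa\epsilon^{-2}\big\langle\mathbf e(\theta')-2\mathbf e(\theta)+\mathbf e(\theta-\epsilon w)\big\rangle,\qquad y_2'=y_1 .
\end{aligned} \tag{4}
$$

We regard (4) as a map $x'=x+\epsilon f(x,y)$, $y'=g(x,y)$ of independent variables. The word *state* is reserved for points that satisfy (3).

The function $f$ is affine in $y$, with linear part $f_y(x)$. For bounded $y$, Taylor's formula gives $\partial_y^2g=O(\epsilon^2)$ and

$$
g=A_0y-\big(\kappa\langle w^2\mathbf e\rangle,0\big)+O(\epsilon),\qquad
A_0=\begin{pmatrix}2\cos\Omega&-1\\1&0\end{pmatrix}.
$$

The matrix $1-A_0$ has a bounded inverse, and $y=(\ell^0,\ell^0)$ is a fixed point of $g$ up to $O(\epsilon)$. For states with bounded $y$, (3) also gives

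$$
M=\epsilon^2y_1/\kappa,\qquad \langle w\mathbf t\rangle=\epsilon(y_1-y_2)/\kappa+O(\epsilon). \tag{5}
$$

Such states therefore lie within $O(\epsilon)$ of the tangent bundle of the polygon space.

**(3) An almost invariant graph.** The following iteration is of the type used by Neishtadt [3] and in the theory of slow manifolds [4]. We need a version that is independent of the dimension.

**Lemma 1.** *Let $y_0(x)$, $f(x,y)$ and $g(x,y)$ be bounded and holomorphic for $x\in\mathcal D_r$, $|y-y_0(x)|<r$. Suppose that $g(x,y_0)=y_0+O(\epsilon)$ and that $H=(1-\partial_yg(x,y_0))^{-1}$ is bounded. Then there is a holomorphic $\phi=y_0+O(\epsilon)$ on $\mathcal D_{r/2}$ with*

$$
\phi\big(x+\epsilon f(x,\phi(x))\big)=g(x,\phi(x))+O(\delta).
$$

*It is real if the data are real.*

*Proof.* Put $\phi_0=y_0$, $S_k(x)=x+\epsilon f(x,\phi_k)$, and

$$
\phi_{k+1}=\phi_k+H\big[g(x,\phi_k)-\phi_k\circ S_k\big].
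$$

We consider $\phi_k$ on $\mathcal D_{r_k}$, where $r_k=3r/4-kL\epsilon$ and $L$ is a large constant. First, $\phi_1-\phi_0=O(\epsilon)$. With $h=\phi_k-\phi_{k-1}$,

$$
\begin{aligned}
H^{-1}(\phi_{k+1}-\phi_k)={}&\big[g(x,\phi_k)-g(x,\phi_{k-1})-\partial_yg(x,y_0)h\big]\\
&-\big[h\circ S_k-h\big]-\big[\phi_{k-1}\circ S_k-\phi_{k-1}\circ S_{k-1}\big].
\end{aligned}
$$

Assume inductively that the iterates are $y_0+O(\epsilon)$. The first bracket is then at most $C\epsilon\sup|h|$. Cauchy's inequality at distance of order $L\epsilon$ bounds the other two by $(C/L)\sup|h|$. For large $L$ and small $\epsilon$, the differences are thus halved at each step, which closes the induction. Stop after $\lfloor r/(8L\epsilon)\rfloor$ steps. ∎

Applying the lemma to (4), we obtain $\phi=(\phi^1,\phi^2)=(\ell^0,\ell^0)+O(\epsilon)$. We define the slow map and the fast amplitude by

$$
S(x)=x+\epsilon f(x,\phi(x))=x+\epsilon X(x)+O(\epsilon^2),\qquad \eta=y-\phi(x).
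$$

For bounded $\eta$, the map (4) becomes

$$
x'=S(x)+\epsilon f_y\eta,\qquad \eta'=A(x)\eta+O(\epsilon^2|\eta|^2+\delta), \tag{6}
$$

where $A=\partial_yg(x,\phi)-\epsilon D\phi(Sx)f_y=A_0+O(\epsilon)$.

**(4) The layers.** The layer of speed $\epsilon$ and thickness $b$ is the set of states

$$
\mathcal O(\epsilon,b)=\big\{x\in\mathcal D,\ \ \langle w\rangle=0,\ \ |\langle w^2\rangle-1|<\epsilon,\ \ |\eta|<b\big\}.
$$

To see that the layers are populated, let $q$ be a closed polygon and $u$ a unit tangent vector with $\langle u\rangle=0$. Suppose $(q,u)$ is at a fixed distance from the boundary of $\mathcal D$. For $\alpha,\beta\in\mathbb R^2$ put

$$
\theta=q+\epsilon^2\alpha\cdot\mathbf t(q),\qquad w=u+\epsilon\beta\cdot\mathbf t(q). \tag{7}
$$

Then $\langle w\rangle=0$, $\langle w^2\rangle=1+O(\epsilon^2)$, and

$$
\eta=\Big(\kappa G\alpha-\ell^0,\ \ \kappa G(\alpha-\beta)-\tfrac\kappa2\langle u^2\mathbf e\rangle-\ell^0\Big)+O(\epsilon).
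$$

By the implicit function theorem, $\eta=0$ has a bounded solution $(\alpha,\beta)$ that depends smoothly on $(q,u)$. This state belongs to the layers of every thickness. Particles that coincide in $(q,u)$ still coincide in $(\theta,w)$.

## 3 Lifetime of the Layers in the Onion

**Theorem 1.** *There are $c,C,\epsilon_0>0$, depending only on $\kappa,d_0,R$, with the following property. Let $\epsilon<\epsilon_0$ and $\mathrm e^{-c/\epsilon}\le b\le1$, and let an orbit start in $\mathcal O(\epsilon,b)$. If*

$$
n\le \frac{c}{\epsilon^2b}
$$

*and $x_k\in\mathcal D$ for $k<n$, then*

$$
|\eta_n|\le Cb,\qquad |\langle w_n^2\rangle-1|\le C(\epsilon+n\epsilon^2b),\qquad
Z_n=\frac{N\epsilon^4}{\kappa^2}\Big(|\ell^0(x_n)|^2+O(\epsilon+b)\Big). \tag{8}
$$

*Suppose that $N\ge3$ is odd and $\kappa\le4$, or that $N=5$ and $\kappa<16/3$. Then $d_0$ and $R$ can be chosen, depending on $N$ and $\kappa$, so that the hypothesis $x_k\in\mathcal D$ holds automatically.*

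The guaranteed lifetime thus grows from $\epsilon^{-2}$ in the outermost layer to $\exp(c/\epsilon)$ in the innermost one. During this time, (6) gives

$$
x_{n+1}-x_n=\epsilon\big(X(x_n)+O(\epsilon+b)\big). \tag{9}
$$

The map has no conserved energy to confine the orbit. For the proof we construct two almost conserved quantities, one for the fast motion and one for the slow motion.

**(1) A complex amplitude.** Write $A$ in $2\times2$ blocks $A_{ij}$ and consider, over the slow map $S$, the matrix map

$$
W\mapsto(A_{21}+A_{22}W)(A_{11}+A_{12}W)^{-1}.
$$

For $A=A_0$ it has the fixed point $W_0=\mathrm e^{-i\Omega}$, with derivative $Y\mapsto W_0YW_0$. The eigenvalues of this derivative are $\mathrm e^{-i(\omega+\omega')}$, where $\omega,\omega'$ are eigenvalues of $\Omega$. They stay away from $1$, also where the frequencies cross. Lemma 1 therefore gives $W=W_0+O(\epsilon)$ with

$$
W(Sx)(A_{11}+A_{12}W)=A_{21}+A_{22}W+O(\delta).
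$$

Put $B=A_{22}-W(Sx)A_{12}=W_0+O(\epsilon)$. For every $\sigma\in\mathbb C^4$ we then have

$$
(A\sigma)_2-W(Sx)(A\sigma)_1=B(\sigma_2-W\sigma_1)+O(\delta|\sigma|). \tag{10}
$$

Let $\zeta=\eta_2-W\eta_1\in\mathbb C^2$. For real $x$ and $\eta$, the norms $|\zeta|$ and $|\eta|$ are comparable, because $\sin\Omega$ is invertible.

The difference $x'-Sx$ is $O(\epsilon^2|\eta|)$ in $\theta$ and $O(\epsilon|\eta|)$ in $w$. Since $W_0$ depends only on $\theta$, it follows that $W(x')-W(Sx)=O(\epsilon^2|\eta|)$. Hence

$$
\zeta'=B\zeta+\rho(x,\eta),\qquad \rho=O(\epsilon^2|\eta|^2+\delta). \tag{11}
$$

**(2) Influence of one particle.** We claim that a derivative of $\phi$, $W-W_0$, $B-W_0$ or $\rho$ with respect to a single $\theta(j)$ or $w(j)$ gains a factor $1/N$ over the bound for the function.

Replace the weights $1/N$ in $\langle\cdot\rangle$ by complex numbers $\mu_j$ with $\sum_j|\mu_j-1/N|<r$. The constructions of these functions go through with the same bounds and are holomorphic in $\mu$. If $\mu_j=0$, particle $j$ affects neither $g$ nor the other particles, so no iterate in Lemma 1 depends on it. The derivative in question is therefore a bounded holomorphic function of $\mu_j$ that vanishes at $0$. Evaluating it at $\mu_j=1/N$ proves the claim for $N>2/r$. For smaller $N$ there is nothing to prove.

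Now regard all quantities as functions of the state, and put $\nabla=N(\partial_\theta,\partial_v)$. Since $\partial_v=\epsilon^{-1}\partial_w$,

$$
\|\nabla\phi\|=O(\epsilon^{-1}),\quad \|\nabla W\|+\|\nabla B\|=O(1),\quad
\|\nabla\eta\|=O(\epsilon^{-2}),\quad \|\nabla\rho\|=O(|\eta|+\delta).
$$

Consequently, in the maximum norm,

$$
\nabla\zeta=\nabla y_2-W_0\nabla y_1+O(\epsilon^{-1}),\qquad
\nabla(\zeta\circ T)=B\nabla\zeta+O(|\eta|+\delta). \tag{12}
$$

**(3) Action of the fast motion.** The map $T$ preserves the Poisson bracket

$$
\{a_1,a_2\}=\langle\nabla_\theta a_1\nabla_va_2-\nabla_va_1\nabla_\theta a_2\rangle .
$$

From (3) we find $\{y_1,y_1^T\}=\{y_2,y_2^T\}=0$ and $\{y_1,y_2^T\}=-\kappa^2\epsilon^{-4}(G+O(\epsilon))$. By the first relation in (12), the Hermitian matrix

$$
\Gamma=i\epsilon^4\{\zeta,\zeta^*\}=2\kappa^2G\sin\Omega+O(\epsilon)
$$

is uniformly positive definite. By the second relation and the invariance of the bracket,

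$$
\Gamma\circ T=B\Gamma B^*+O(\epsilon^2|\eta|+\delta). \tag{13}
$$

Thus $B$ is an isometry between the norms defined by $\Gamma^{-1}$ at successive states, up to a relative error $O(\epsilon^2|\eta|+\delta)$. The action $I=\zeta^*\Gamma^{-1}\zeta$ is comparable to $|\eta|^2$, and (11) gives

$$
\big|\sqrt{I_{n+1}}-\sqrt{I_n}\big|\le C(\epsilon^2I_n+\delta). \tag{14}
$$

**(4) Energy of the slow motion.** We use Theorem 1 of Gelfreich and Vieiro [5]. Suppose a map is holomorphic on the complex $r$-neighbourhood of a set and differs from the identity there by at most $a\le r/(6\mathrm e)$ in the maximum norm. Then there is a holomorphic vector field, bounded by $2a$ on the $r/3$-neighbourhood, whose time-one map differs from the given map by at most $3a\exp(-r/(6\mathrm ea))$ on the set. The field is real for a real map.

This gives a flow $\Phi^t$ of speed $O(\epsilon)$ with $\Phi^1=S+O(\delta)$. For bounded $t$, write $\Phi^tx=(\theta(t),w(t))$ and $\ell(t)=\phi^1(\Phi^tx)$. Let $\Delta^2$ be the centred second difference in $t$, and put $\chi(t)=\kappa M(\theta(t))-\epsilon^2\ell(t)$. From (4) and Lemma 1,

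$$
\Delta^2\theta=-\epsilon^2\ell\cdot\mathbf t(\theta)+O(\delta),\qquad \Delta^2\chi=O(\delta). \tag{15}
$$

We first show that $\chi$ is almost affine in $t$. Regard $h=\ddot\chi(0)$ as a bounded holomorphic function of $x$. The second relation in (15) reads

$$
\int_{-1}^1(1-|s|)\,h(\Phi^sx)\,\mathrm ds=O(\delta).
$$

The kernel has integral one. For a large constant $L$, Cauchy's inequality therefore gives

$$
\sup_{\mathcal D_{r'-L\epsilon}}|h|\le C\delta+\tfrac12\sup_{\mathcal D_{r'}}|h| .
$$

After $c/\epsilon$ iterations we obtain $h=O(\delta)$.

If $x$ comes from a state, then $\chi(0)=\epsilon^2\eta_1$ and $\chi(-1)=\epsilon^2\eta_2+O(\delta)$. Hence, for $0\le t\le1$,

$$
|\chi|+|\dot\chi|=O(\epsilon^2|\eta|+\delta),\qquad \dot M=(\dot\chi+\epsilon^2\dot\ell)/\kappa=O(\epsilon^2). \tag{16}
$$

Now put $a(s)=\theta(s)-\theta(s-1)$ and define

$$
E(x)=\int_0^1\langle\dot\theta(s-1)\,a(s)\rangle\,\mathrm ds-\tfrac12\langle a(0)^2\rangle+\tfrac\kappa2M\cdot M .
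$$

Since $\dot\theta=\epsilon w+O(\epsilon^2)$,

$$
E=\tfrac{\epsilon^2}2\langle w^2\rangle+\tfrac\kappa2M\cdot M+O(\epsilon^3). \tag{17}
$$

Differentiating along the flow and using (15) gives

$$
\frac{\mathrm d}{\mathrm dt}E(\Phi^tx)=\langle\dot\theta\,\Delta^2\theta\rangle+\kappa M\cdot\dot M=\chi\cdot\dot M+O(\delta).
$$

By (16), $E(Sx)-E(x)=O(\epsilon^4|\eta|+\delta)$.

It remains to pass from $Sx$ to $x'$. The first term of (17) changes by $-\epsilon^3\eta_1\cdot\langle w\mathbf t\rangle+O(\epsilon^4|\eta|)$, which is $O(\epsilon^4|\eta|)$ by (5). The second term changes by $O(\epsilon^4|\eta|)$ because $M=O(\epsilon^2)$. So does the remainder, by Cauchy's inequality. Therefore

$$
|E(x_{n+1})-E(x_n)|\le C(\epsilon^4|\eta_n|+\delta). \tag{18}
$$

**(5) Conclusion.** Choose $c$ in the theorem so small that $\delta\le\epsilon^4b^2$. As long as $I_k$ is at most a fixed multiple of $b^2$, (14) changes $\sqrt{I_k}$ by $O(\epsilon^2b^2)$ per step. Induction gives $|\eta_n|\le Cb$ for $n\le c/(\epsilon^2b)$. The second estimate in (8) then follows from (17) and (18). The third follows from (5) and $y_1=\ell^0+\eta_1+O(\epsilon)$.

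For odd $N$ a closed polygon cannot be collinear, so $|m|<1$ on the compact set $M=0$. If $\kappa\le4$, the spectrum of $\kappa G$ therefore lies in some $[d_0,4-d_0]$ on a neighbourhood of this set. For $N=5$ we show in Lemma 2 that $|m|\le1/2$, so $\kappa<16/3$ suffices. Take $R=\sqrt{2N}$. For small $c$ and $\epsilon$, (8) gives $M=O(\epsilon^2)$ and $\langle w^2\rangle\le2$, so by induction the orbit stays in $\mathcal D$. ∎

## 4 Structure of the Core for Five Particles

We now take $N=5$ and fix the centre of mass. The polygon space becomes the closed surface

$$
\Sigma=\Big\{\theta\in(\mathbb R/2\pi\mathbb Z)^5:\ M=0,\ \ \sum_j\theta(j)=0\Big\},
$$

with the metric $\langle\mathrm d\theta^2\rangle$. Its curvature has a closed form.

**Lemma 2.** *On $\Sigma$ we have $|m|\le1/2$, and the Gaussian curvature is*

$$
\mathcal K=-\frac{4+17|m|^2}{4(1-|m|^2)^2}\ \in\ \Big[-\frac{11}3,\,-1\Big]. \tag{19}
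$$

*In particular the geodesic flow of $\Sigma$ is Anosov.*

*Proof.* Put $z=\mathrm e^{i\theta}$. Rotations are isometries, so we may rotate until $m$ is real. Let $e_k$ be the elementary symmetric functions of the five numbers $z(j)$. We have $e_1=0$, and $|z|=1$ gives $e_{5-k}=e_5\bar e_k$. Hence $e_4=0$ and $|e_3|=|e_2|$. Newton's identities give $\sum z^2=-2e_2$, $\sum z^3=3e_3$ and $\sum z^4=2e_2^2$. With $m_3=\langle z^3\rangle$, this means

$$
|m_3|=\tfrac32|m|,\qquad \langle z^4\rangle=\tfrac52m^2 . \tag{20}
$$

Next, $m_3=\langle(z^2-m)(z-m\bar z)\rangle$, and both factors have mean square modulus $1-m^2$. The Cauchy–Schwarz inequality gives $\frac32|m|\le1-m^2$, that is, $|m|\le1/2$.

Write $\mathsf c=\cos\theta$ and $\mathsf s=\sin\theta$, and put

$$
\alpha=\langle\mathsf c^2\rangle=\frac{1+m}2,\qquad \beta=\langle\mathsf s^2\rangle=\frac{1-m}2 .
$$

The vectors $1$, $\mathsf c/\sqrt\alpha$, $\mathsf s/\sqrt\beta$ form an orthonormal basis of the normal space. The constraint $\langle\mathsf c\rangle=0$ has gradient $-\mathsf s$, and its Hessian is multiplication by $-\mathsf c$. The constraint $\langle\mathsf s\rangle=0$ has gradient $\mathsf c$, and its Hessian is multiplication by $-\mathsf s$. The Gauss equation thus reads

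$$
\mathcal K=D_{\mathsf c}/\beta+D_{\mathsf s}/\alpha, \tag{21}
$$

where $D_{\mathsf c}$ and $D_{\mathsf s}$ are the determinants of the two multiplication operators compressed to the tangent plane.

Let $\Pi$ be the projection on the normal space. Since $\operatorname{tr}\mathsf c=0$ and $\operatorname{tr}\mathsf c^2=5\alpha$,

$$
2D_{\mathsf c}=(\operatorname{tr}\Pi\mathsf c)^2-\operatorname{tr}(\Pi\mathsf c\Pi\mathsf c)-5\alpha+2\operatorname{tr}(\Pi\mathsf c^2).
$$

In the basis above,

$$
\Pi\mathsf c\Pi=\begin{pmatrix}
0&\sqrt\alpha&0\\[2pt]
\sqrt\alpha&\dfrac{\operatorname{Re}m_3}{4\alpha}&\dfrac{\operatorname{Im}m_3}{4\sqrt{\alpha\beta}}\\[8pt]
0&\dfrac{\operatorname{Im}m_3}{4\sqrt{\alpha\beta}}&-\dfrac{\operatorname{Re}m_3}{4\beta}
\end{pmatrix},\qquad
\operatorname{tr}(\Pi\mathsf c^2)=\alpha+\frac{\langle\mathsf c^4\rangle}\alpha+\frac{\langle\mathsf c^2\mathsf s^2\rangle}\beta .
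$$

By (20), $8\langle\mathsf c^4\rangle=3+4m+\frac52m^2$ and $8\langle\mathsf c^2\mathsf s^2\rangle=1-\frac52m^2$. Therefore

$$
2D_{\mathsf c}=-\frac{|m_3|^2}{8\alpha\beta}-5\alpha+\frac{2\langle\mathsf c^4\rangle}\alpha+\frac{2\langle\mathsf c^2\mathsf s^2\rangle}\beta
=-\frac{1+3m+\frac54m^2}{2(1-m^2)} .
$$

A rotation by $\pi/2$ shows that $D_{\mathsf s}$ is obtained by replacing $m$ with $-m$. Substitution in (21) gives (19). ∎

The map inherits this instability on whole layers.

**Theorem 2.** *Let $N=5$, $0<\kappa<16/3$ and $0<\gamma<1$. There are $c,C,b_0,\epsilon_0>0$ with the following property. If $\epsilon<\epsilon_0$ and $\mathrm e^{-c/\epsilon}\le b\le b_0$, then every orbit starting in $\mathcal O(\epsilon,b)$ satisfies $Z_n\le C\epsilon^4$ and*

$$
C^{-1}\epsilon\,\mathrm e^{(1-\gamma)\epsilon n}\ \le\ \|DT^n\|\ \le\ C\epsilon^{-1}\mathrm e^{(\sqrt{11/3}+\gamma)\epsilon n}
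$$

*for all $n\le c/(\epsilon^2b)$.*

Thus, for $n\gg\epsilon^{-1}\log(1/\epsilon)$, the maximal finite-time Lyapunov exponent lies between about $1$ and $1.92$ times the root mean square of $v$.

*Proof.* The bound on $Z_n$ is part of Theorem 1. For a tangent vector with components $(\mathrm dx,\mathrm d\eta)$, put

$$
\sigma=\epsilon\,\mathrm d\eta,\qquad \xi=\mathrm dx+Q\sigma,\qquad Q=f_y(1-A_0)^{-1}.
$$

Differentiating (6) and using $f_y+QA_0=Q$, we obtain

$$
\xi'=DS\,\xi+O(\epsilon|\sigma|+\epsilon b_0|\xi|),\qquad
\sigma'=A\sigma+O(\epsilon b_0)(|\xi|+|\sigma|). \tag{22}
$$

Measure $\sigma$ by the $\Gamma^{-1}$-norm of $\sigma_2-W\sigma_1$. By (10) and (13), $A$ is then an isometry up to $O(\epsilon^2b_0)$. In the norm $|\xi|+|\sigma|/\sqrt{b_0}$, the error terms in (22) have relative size $O(\epsilon\sqrt{b_0})$.

Let $\pi_\Sigma$ be a smooth retraction onto $T\Sigma$, and put $\hat\xi=D\pi_\Sigma\,\mathrm dx$. Differentiating (5) shows that $\hat\xi=\xi+O(|\sigma|+\epsilon|\xi|)$. So $(\hat\xi,\sigma/\sqrt{b_0})$ are linear coordinates on the eight-dimensional tangent space.

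Let $\varphi^\tau$ be the geodesic flow on $T\Sigma$, and consider a block of $\tau/\epsilon$ steps. By (9), (22) and Gronwall's inequality, the derivative over the block is, in these coordinates,

$$
D\varphi^\tau\oplus(\text{an isometry})+O_\tau\big(\sqrt{b_0}+\epsilon\big). \tag{23}
$$

At speed $s$, the comparison theorem for Jacobi fields and (19) show that $D\varphi^\tau$ expands the unstable line by a factor between $C^{-1}\mathrm e^{s\tau}$ and $C\mathrm e^{\sqrt{11/3}\,s\tau}$. On the invariant complement, spanned by the stable, flow and speed directions, its norm is at most $C(1+\tau)$. This splitting is continuous. By (8), $s$ stays within $\gamma/4$ of $1$ if $c$ and $\epsilon$ are small.

Choose $\tau$ large, and then $b_0$ and $\epsilon_0$ small. Each map (23) has norm at most $\mathrm e^{(\sqrt{11/3}+\gamma)\tau}$. It also preserves the cone in which the unstable component dominates, and there it multiplies this component by at least $\mathrm e^{(1-\gamma)\tau}$. We multiply these estimates over successive blocks. The norm we used lies between $C^{-1}$ and $C/\epsilon$ times the Euclidean norm in $(\theta,v)$, which accounts for the prefactors. ∎

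## 5 Chaos within Order for Many Particles

For large $N$ we measure chaos by counting distinguishable orbits. Two orbits are *$\gamma$-separated up to time $n$* if $\|x_k-\tilde x_k\|>\gamma$ for some $k\le n$, with angles compared modulo $2\pi$.

**Theorem 3.** *Let $0<\kappa<16/3$. There are positive constants $d_0,R,c,C,\gamma,\epsilon_0,N_0$, depending only on $\kappa$, with the following property. Let $N\ge N_0$, $\epsilon<\epsilon_0$ and $C/\epsilon\le n\le\mathrm e^{c/\epsilon}$. Consider the orbits that start in $\mathcal O(\epsilon,\mathrm e^{-c/\epsilon})$ and remain in $\mathcal D$ up to time $n$. All of them satisfy*

$$
Z_k\le CN\epsilon^4\qquad(k\le n).
$$

*The largest number $\mathcal N$ of them that are pairwise $\gamma$-separated up to time $n$ satisfies*

$$
cN\epsilon\ \le\ \frac1n\log\mathcal N\ \le\ CN\epsilon . \tag{24}
$$

In the proof, most particles form five clusters that follow a closed geodesic of $\Sigma$. We show that the field of these clusters creates a horseshoe for a test particle. We then let a fixed fraction of the particles follow independent itineraries in it.

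**(1) A braided closed geodesic.** The map $(Jq)_j=q_{j+1}-2\pi/5$, with indices modulo 5, is an isometry of $\Sigma$ of order five. Its fixed points are regular pentagons and are isolated, so it acts freely on unit tangent vectors. We work in the component of $\Sigma$ that contains $q_j=2\pi j/5$.

This component contains the curve $(a,a',-a',-a,0)$ with $1+2\cos a+2\cos a'=0$. At $a=a'=\arccos(-1/4)$ the curve crosses $\{q_1=q_2\}$ transversally. Let $u_*$ be its unit tangent vector there.

By Lemma 2 the geodesic flow is a transitive Anosov flow, so some long orbit leads from near $u_*$ to near $Ju_*$. We apply the Anosov closing lemma [6] in the quotient by $J$. It gives a unit-speed geodesic and a time $\tau>0$ with

$$
q(t+\tau)=Jq(t),
$$

along which $q_1$ and $q_2$ cross.

Put $\ell(t)=\ell^0(q(t),\dot q(t))$. A test particle in this field obeys

$$
\ddot\psi=-\ell(t)\cdot\mathbf t(\psi). \tag{25}
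$$

Let $F$ be the time-$\tau$ map of (25) on the cylinder, followed by the shift $\psi\mapsto\psi+2\pi/5$. Since $\ell(t+\tau)$ is $\ell(t)$ rotated by $-2\pi/5$, the iterate $F^5$ is the time-$5\tau$ map.

By (2), each $q_j$ solves (25). The five points $(q_j(0),\dot q_j(0))$ are therefore permuted cyclically by $F$. They are distinct, since otherwise all five would coincide, contradicting $M=0$. We call them the marked points.

For the natural lift $\tilde F$ to the plane, $\tilde F(q_j,\dot q_j)=(q_{j+1}+2\pi k_j,\dot q_{j+1})$ with integers $k_j$. Because $\sum_jq_j(t)$ is constant, $\sum_jk_j=1$. Hence

$$
\tilde F^5\text{ translates every lifted marked point by }2\pi . \tag{26}
$$

**(2) A horseshoe for one test particle.**

**Lemma 3.** *Some iterate of $F$ has a hyperbolic horseshoe.*

*Proof.* In the variable $\psi+2\pi t/(5\tau)$, equation (25) describes a particle in a smooth potential that is periodic in position and time. The period map of such an equation has invariant circles around the cylinder at arbitrarily large positive and negative velocities [7]. So $F$ preserves a compact annulus with the marked points in its interior.

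By Thurston's classification, the isotopy class of $F$ relative to the marked points is reducible, of finite order, or pseudo-Anosov. In the last case $F$ has positive topological entropy [8, 9]. We exclude the first two cases, following Boyland's treatment of periodic orbits in the annulus [9].

*The reducible case.* Here $F$ permutes, up to isotopy, a system of disjoint essential non-peripheral simple closed curves.

Suppose one of the curves goes around the annulus, with $k$ marked points below it, $1\le k\le4$. Disjoint curves of this kind have nested sets of points below them. The set of $k$ points is thus invariant, which is impossible for a cyclic permutation.

Suppose instead that a curve bounds a disc with $k\ge2$ marked points. The images of this set of points are pairwise equal or disjoint, so $k$ divides $5$ and $k=5$. The curve is then isotopic to its image, and after an isotopy $F$ preserves the disc. Some lift of $F$ preserves a lift of the disc, and the fifth power of this lift fixes the lifted marked points. Then $\tilde F^5$ translates them by a multiple of $10\pi$, contrary to (26).

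*The finite-order case.* Here some $F^{5k}$ is isotopic to the identity with the marked points fixed. Follow the flow of (25) for time $5k\tau$, and then follow this isotopy. The result is a loop of embeddings of the annulus in the cylinder.

Lift the loop to the plane. For any two distinct points of the lifted annulus, the difference of their images describes a closed curve in $\mathbb R^2\setminus\{0\}$. Its winding number is locally constant in the pair and vanishes for distant points, so it always vanishes.

For two lifted marked points only the flow contributes. The difference of two solutions of (25) crosses the vertical axis always clockwise, because its second component is the derivative of its first. Suitable lifts of $q_1$ and $q_2$ do cross, so their winding number is not zero. This is a contradiction.

Hence $F$ has positive topological entropy on the annulus. By Katok's theorem [10], a $C^2$ surface diffeomorphism with positive entropy has a hyperbolic horseshoe for some iterate. ∎

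We can now choose a multiple $t_0$ of $5\tau$ with the following properties.

- The time-$t_0$ map of (25) has a compact hyperbolic set $\Lambda=\Lambda_0\cup\Lambda_1$, where $\Lambda_0$ and $\Lambda_1$ are a positive distance apart.
- Every binary sequence is the itinerary of a point of $\Lambda$.
- On $\Lambda$, unstable vectors are expanded and stable vectors are contracted by a factor of at least $4$.
- The same factors hold for the Poincaré map of the closed geodesic $q$ over the time $t_0$.

**(3) Many test particles.** Let $\nu>0$ be small and $N\ge N_0=5/\nu$. Choose $N_f$ with $\nu N\le N_f\le2\nu N$ such that $N-N_f$ is divisible by five. We leave $N_f$ particles free and place the others in five equal clusters of coincident particles. The map (1) preserves this arrangement. All angles will be measured from the mean angle of the five clusters, followed continuously in time.

The *limit system* consists of the geodesic flow on the unit tangent bundle $T^1\Sigma$, together with $N_f$ test particles driven by its field $\ell^0$. Assign to each test particle an arbitrary orbit in $\Lambda$. Around each point of that orbit, take a box of radius $r_1$ in linear coordinates along the unit unstable and stable vectors. Take a similar box of radius $r_0$ on a local section through the closed geodesic. Rescale all boxes to unit size.

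Let $U_k,V_k\in\mathbb R^{N_f+1}$ collect the unstable and stable coordinates at the $k$-th return to the section. A return always means the crossing about $t_0$ after the previous one.

Choose $r_1$ small, in particular much smaller than the distance between $\Lambda_0$ and $\Lambda_1$. Then choose $r_0\ll r_1$. The nonlinear terms in the return map are $O(r_1)$, and the effect of the cluster coordinates on a test particle is $O(r_0/r_1)$. So whenever $\|U_k\|,\|V_k\|\le1$, the limit system satisfies

$$
\|U_{k+1}-a_kU_k\|\le\tfrac14,\qquad \|V_{k+1}\|\le\tfrac12,
$$

where $a_k$ is diagonal with entries of modulus at least $4$. These choices do not depend on $N_f$.

Fix $R$ larger, by at least one, than all velocities that occur during such a return. By Lemma 2 and $\kappa<16/3$, we can fix $d_0$ so that the spectrum of $\kappa G$ on $\Sigma$ lies in $[2d_0,4-2d_0]$.

We now compare the true orbit with the limit system. Apply Theorem 1 with $b=\mathrm e^{-c/\epsilon}$, over times $O(\mathrm e^{c/\epsilon})$. As long as $x_k\in\mathcal D$, it gives, together with (5),

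$$
M=O(\epsilon^2),\qquad \langle w\mathbf t\rangle=O(\epsilon),\qquad \langle w^2\rangle=1+O(\epsilon).
$$

The free particles contribute $O(\nu)$ to each average, including $\langle w\rangle=0$. The five clusters are therefore within $O(\nu+\epsilon)$ of $T^1\Sigma$ *at all these times*, with no accumulation of error. We define their box coordinates through a fixed smooth retraction onto $T^1\Sigma$.

For the same reason, $\ell^0$ differs by $O(\nu+\epsilon)$ from the field of the limit system. By (9) and Gronwall's inequality in the maximum norm, the true orbit follows the limit system over one return with error $O(\nu+\epsilon)$. In particular it cannot leave $\mathcal D$ during a return that starts in the boxes.

Interpolate $x_k$ linearly between integer times. By (9) the interpolated orbit crosses the section transversally, so the crossings depend continuously on the initial state. We now fix $\nu$ and $\epsilon_0$ small compared with $r_0$. For the true orbit, $\|U_k\|,\|V_k\|\le1$ then implies

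$$
\|U_{k+1}-a_kU_k\|\le\tfrac12,\qquad \|V_{k+1}\|<1 . \tag{27}
$$

**(4) Realization of all itineraries.** We use a degree argument of the kind known as covering relations [11]. For $p\in[-2,2]^{N_f+1}$, take the point of the limit system with $U=p$ and $V=0$. We correct it as follows.

- A shift $\theta\mapsto\theta+\alpha\cdot\mathbf t$ with $\alpha=O(\nu)$ closes the full polygon.
- We project the velocity on the tangent space, subtract its mean, and normalize it.
- We apply (7) to reach $\eta=0$.

These corrections are continuous in $p$, preserve the clusters, and have size $O(\nu+\epsilon)$. They give a state in $\mathcal O(\epsilon,\mathrm e^{-c/\epsilon})$ with $\|U_0-p\|\le1/2$ and $\|V_0\|<1$.

Let $D_{-1}$ be the open cube of parameters, and put $D_k=\{p\in D_{k-1}:\|U_k\|<1\}$. We claim that

$$
\|U_k\|>1\text{ on }\partial D_{k-1},\qquad \deg(U_k,D_{k-1},0)=\pm1 .
$$

This is clear for $k=0$. Suppose it holds for $k$. Then $\|U_k\|=1$ on $\partial D_k$, and excision gives $\deg(U_k,D_k,0)=\pm1$. By (27), $U_{k+1}$ is defined on $\overline{D_k}$, and the linear homotopy from $a_kU_k$ to $U_{k+1}$ has norm at least $7/2$ on $\partial D_k$. This proves the claim for $k+1$.

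Thus no $D_k$ is empty in the time range considered. Every choice of $N_f$ binary itineraries is followed up to time $n$ by a true orbit that stays in $\mathcal D$.

**(5) Counting.** Each return takes at most $2t_0/\epsilon$ steps, so at least $\lfloor\epsilon n/(2t_0)\rfloor$ returns occur before time $n$.

Suppose two of the constructed orbits stay $\gamma$-close. By transversality and induction, their corresponding crossing times differ by $O(\gamma/\epsilon+1)$. Their free particles at these crossings then differ by $O(\gamma+\epsilon)$. For small $\gamma$, the two orbits have the same itineraries. Hence

$$
\mathcal N\ \ge\ 2^{\,N_f(\lfloor\epsilon n/(2t_0)\rfloor-1)},
$$

which gives the lower bound in (24).

For the upper bound, (9) gives $\|x_{k+1}-x_k\|\le C\epsilon$. Record an orbit every $\lfloor\gamma/(8C\epsilon)\rfloor$ steps, rounding each coordinate to a grid of mesh about $\gamma/8$. There are at most $C_1^N$ first records, and at most $C_1^N$ successors of each record. Orbits with the same records are not $\gamma$-separated, so $\log\mathcal N\le CN\epsilon n$. The bound on $Z_k$ is (8). ∎

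## 6 Summary and Discussions

The core of the onion consists of slowly moving closed polygons that carry a small fast oscillation. Order is kept by two almost conserved quantities, and chaos comes from the geometry of the polygon space. Table I collects the results for the innermost layer.

**Table I**

| | $N=5$ | odd $N$ | all $N\ge N_0$ |
|---|---|---|---|
| Coupling | $0<\kappa<16/3$ | $0<\kappa\le4$ | $0<\kappa<16/3$ |
| Orbits covered | all | all | $\exp(cN\epsilon n)$ separated orbits |
| $Z$ | $O(\epsilon^4)$ | $O_N(\epsilon^4)$ | $O(N\epsilon^4)$ |
| Lifetime at least | $\exp(c/\epsilon)$ | $\exp(c_N/\epsilon)$ | $\exp(c/\epsilon)$ |
| Chaos | exponent from about $\epsilon$ to $\sqrt{11/3}\,\epsilon$ | see the other columns | entropy of order $N\epsilon$ per step |

These laws make quantitative the picture of [2], in which order strengthens and chaos weakens towards the centre. For example, fix a small $z$ and take $\epsilon=(z/N)^{1/4}$ in Theorem 3. Then $Z\le Cz$ for $\exp(c(N/z)^{1/4})$ steps, while the entropy per step is of order $z^{1/4}N^{3/4}$. Arbitrarily strong order is thus compatible with arbitrarily large entropy production.

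The continuous-time analogue of (1) is the antiferromagnetic Hamiltonian mean-field model. Dauxois, Holdsworth and Ruffo [12] stressed the dynamical role of its degenerate ground state. Barré, Bouchet, Dauxois and Ruffo [13] separated its fast and slow motions by formal averaging. Latora, Rapisarda and Ruffo [14] found numerically that its Lyapunov exponent grows as the square root of the energy above the ground state. This is the scaling proved for the map in Theorem 2.

That a stiff potential produces geodesic motion goes back to Rubin and Ungar [15]. Exponentially accurate slow manifolds for flows are treated in [4]. Their normal stability over polynomial times is proved in [16] for nearly periodic flows. For maps of the form (1), the closest result we know is that of Hairer and Lubich [17], who treat one variable fast frequency over polynomial times. Theorem 1 concerns smaller fast amplitudes, but it allows two crossing frequencies, reaches exponential times, and is uniform in the dimension.

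Anosov flows in other mechanisms were found by Hunt and MacKay [18] and Kourganoff [19], and Kuznetsov [20] studied related systems of rotators. Pentagonal linkages are studied in [21, 22]. We do not know of an earlier appearance of formula (19), which refers to equal inertia on the five edge directions. The idea of forcing chaos on passive particles by the braiding of a few active ones comes from topological fluid mechanics [23].

Several parts of the picture in [2] are not proved here. Our lifetimes are lower bounds, and our exponents and entropies refer to finite, though exponentially long, times. The bound $\exp(c/\epsilon)$ grows faster than the fit $\exp(\mathrm{const}/\sqrt{p_{ini}})$. That fit, however, concerns random initial phases, which excite the fast oscillation and lie outside the innermost layer. For large $N$ we have constructed exponentially many chaotic orbits, but have not shown that typical orbits of the core are chaotic. The enhancement of chaos at the edge of the onion and the itinerancy between ordered and random states also lie beyond our estimates.
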